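\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hmargin=1.2in, vmargin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple Fourier series of distributions]{Multiple Fourier series of distributions: Uniqueness under restricted rectangular and square convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

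\begin{abstract}
We prove Cantor's uniqueness theorem for restricted rectangular convergence of the Fourier series of an arbitrary periodic distribution, in every dimension. One cone of indices suffices, however narrow. With no condition on the coefficients, we show that it is enough to use partial sums whose largest index is at most the square of the smallest one. This improves the uniqueness theorem of Sh. T. Tetunashvili and of J. M. Ash, C. Freiling, and D. Rinne. We also prove uniqueness for square and polygonal convergence of double series with bounded or slowly growing coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In this article we study whether an everywhere convergent trigonometric series
\begin{equation}\label{series}
\sum_{n\in\Z^{d}}c_{n}e^{in\cdot x},\qquad x\in\T^{d}=\R^{d}/2\pi\Z^{d},
\end{equation}
is determined by its sum. We are mainly concerned with restricted rectangular and square convergence, and we shall strengthen the uniqueness theorems of \cite{AFR,AWe,Tet}.

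Cantor proved in 1870 that a series in one variable which converges to zero everywhere has only zero coefficients. By the work of du Bois-Reymond and Lebesgue, a series converging everywhere to a bounded function is the Fourier series of that function \cite[Chap. IX]{Zyg}. In several variables the question depends on how the partial sums are formed. For spherical sums, uniqueness follows in the plane from results of Shapiro \cite{Sha} and Cooke \cite{Cooke}, and it is due to Bourgain \cite{Bou} in higher dimensions. The other classical methods use the rectangular sums
$$
S_{\mathbf{N}}(x)=\sum_{|n_{1}|\leq N_{1},\dots,|n_{d}|\leq N_{d}}c_{n}e^{in\cdot x},\qquad \mathbf{N}=(N_{1},\dots,N_{d})\in\N^{d}.
$$
When the $N_{i}$ tend to infinity independently, one speaks of unrestricted convergence. Here uniqueness was proved by Ash and Welland \cite{AWe} for $d=2$, and by Tetunashvili \cite{Tet} and Ash, Freiling, and Rinne \cite{AFR} for all $d$. We shall tie the indices to one another.

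\begin{definition}
Let $\omega$ be an increasing function with $\omega(t)\geq t$ for $t\in\N$. We call $\mathbf{N}$ \emph{admissible} if $\max_{i}N_{i}\leq\omega(\min_{i}N_{i})$. The series (\ref{series}) \emph{converges with restriction} $\omega$ at $x$ if $S_{\mathbf{N}}(x)$ has a finite limit as $\min_{i}N_{i}\to\infty$ through admissible $\mathbf{N}$.
\end{definition}

\emph{Restricted rectangular} convergence means convergence with restriction $\lambda t$ for every $\lambda>1$. \emph{Square} (or cubic) convergence corresponds to $\omega(t)=t$. Uniqueness for these two methods is posed as an open problem in the surveys \cite{Ash,AWsurvey}. The coefficients of a series converging everywhere in either sense need not be bounded, as Ash and Wang showed in \cite{AWcl}. This is not the only difficulty: we know of no published uniqueness theorem for either method under the sole additional hypothesis $c_{n}\to0$. Related conditional theorems, involving Abel, Lebesgue, or Riemann means, were given by Talalyan \cite{Tal} and Gevorkyan \cite{Gev}. For cubic convergence of Walsh series, see \cite{Kaz} and the references there.

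Our first result settles the restricted rectangular problem for Fourier series of distributions, that is, for coefficients of at most polynomial growth.

\begin{theorem}\label{thA}
Let $\lambda>1$ and suppose that $c_{n}=O((1+|n|)^{a})$ for some $a$. If (\ref{series}) converges everywhere with restriction $\omega(t)=\lambda t$ to a bounded function $f$, then it is the Fourier series of $f$. In particular, if $f=0$, then all $c_{n}$ vanish.
\end{theorem}

If the cone of indices is widened to a parabolic region, the growth condition can be dropped.

\begin{theorem}\label{thB}
Let the $c_{n}$ be arbitrary complex numbers. If (\ref{series}) converges everywhere with restriction $\omega(t)=t^{2}$ to a bounded function $f$, then it is the Fourier series of $f$.
\end{theorem}

Theorem \ref{thB} contains the Cantor theorem of \cite{AFR,AWe,Tet}. Tetunashvili's argument reduces unrestricted convergence to iterated convergence, which involves letting one index grow while the others stay fixed. Such sums are not available to us, and our proof is of a different nature.

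The starting point is an idea of Kostadinova and Vindas \cite[Sect. 4]{KV}. They write the value of a multiresolution projection of a distribution $U$ at $x_{0}$ as the pairing of the blow-up $U(x_{0}+\varepsilon x)$ with a member of a bounded family of test functions. Blow-up limits are uniform on such families, and the part of $U$ away from $x_{0}$ is negligible. The local structure of $U$ therefore determines the behavior of its expansion. We use this mechanism in the opposite direction, and with moving centers. Bounds for the partial sums on the support of $U$ pass to a blow-up limit $W$, where they become exact identities: certain entire functions built from $W$ vanish on $\supp W$. We show that these identities force $W=0$. The use of analytic functions to locate the support of a blow-up is modeled on the work of Kirchheim and Preiss on uniformly distributed measures \cite{KP}.

Our second subject is square convergence. The result applies equally to triangular and all other polygonal sums.

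\begin{theorem}\label{thC}
Let $\Omega\subset\R^{d}$ be a compact convex polytope with the origin in its interior. Suppose that
\begin{equation}\label{l2growth}
\sum_{|n|\leq N}|c_{n}|^{2}=O(N^{b}),
\end{equation}
where either $b\leq2$, or $d=2$ and $b<3$. If $\sum_{n\in r\Omega}c_{n}e^{in\cdot x}$ tends to a finite limit $f(x)$ as $r\to\infty$ for every $x$, and $f\in L^{2}(\T^{d})$, then (\ref{series}) is the Fourier series of $f$.
\end{theorem}

\begin{corollary}\label{corC}
A double trigonometric series that is everywhere square convergent to zero is trivial if its coefficients are bounded or, more generally, are $O((1+|n|)^{a})$ for some $a<1/2$.
\end{corollary}

One may compare (\ref{l2growth}) with the hypothesis $\sum_{N/2\leq|n|<N}|c_{n}|^{2}=o(N^{2})$ under which Ash and Wang \cite{AWsph} treat spherical Abel means. Two steps in our arguments follow the one-dimensional work of Kozma and Olevski\u{\i} \cite{KO}. These are the localization by Baire's theorem on the support of the distribution and, for Theorem \ref{thC}, the pairing of a distribution with its own partial sums.

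We emphasize that Theorems \ref{thA} and \ref{thC} assert nothing about coefficients of faster growth. In particular, we do not decide whether uniqueness for square convergence holds for every periodic distribution, nor whether it holds for bounded coefficients when $d\geq3$.

The plan of the paper is the following. Section \ref{preli} fixes the notation. In Section \ref{blowups} we use blow-ups to prove that a periodic distribution is a bounded function if its smooth means obey certain bounds on its support. Theorems \ref{thA} and \ref{thB} are deduced in Section \ref{rect}. Section \ref{poly} contains the proof of Theorem \ref{thC}.

\section{Preliminaries}\label{preli}

We use the usual notation for spaces of distributions \cite{Hor}. The symbol $|x|$ denotes the maximum norm, and distances refer to it. The torus carries its normalized Haar measure, and distributions on $\T^{d}$ are identified with periodic elements of $\mathcal{S}'(\R^{d})$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

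Let $U=\sum\widehat{U}(n)e^{in\cdot x}$ be a trigonometric series. For a bounded set $R\subset\R^{d}$ and a compactly supported function $m$, we put
$$
S_{R}U(x)=\sum_{n\in R}\widehat{U}(n)e^{in\cdot x},\qquad m(D)U(x)=\sum_{n}m(n)\widehat{U}(n)e^{in\cdot x}.
$$
If $\Psi\in\mathcal{D}(\R^{d})$ and $K(x)=(2\pi)^{-d}\int\Psi(\xi)e^{ix\cdot\xi}d\xi$, the second definition extends from periodic distributions to all $W\in\mathcal{S}'(\R^{d})$ by
\begin{equation}\label{kernel}
\Psi(D/r)W(x)=\langle W(y),r^{d}K(r(x-y))\rangle=\langle W(x+y/r),K(-y)\rangle .
\end{equation}
This function of $x$ is real analytic, by the Paley--Wiener--Schwartz theorem. The next lemma is the form in which we use the principle of \cite[Prop. 4.1 and Thm. 4.2]{KV}.

\begin{lemma}\label{lemKV}
Let $\Psi\in\mathcal{D}(\R^{d})$ and $W\in\mathcal{S}'(\R^{d})$.
\begin{itemize}
\item[(a)] If $W_{j}\to W$ in $\mathcal{S}'(\R^{d})$, then $\Psi(D)W_{j}\to\Psi(D)W$ locally uniformly.
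\item[(b)] As $r\to\infty$, $\Psi(D/r)W\to0$ uniformly on compact sets disjoint from $\supp W$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x$ in a compact set, the functions $K(x-\cdot)$ form a bounded subset of the Montel space $\mathcal{S}(\R^{d})$, and $W_{j}\to W$ uniformly on such subsets. This gives (a). For (b), take $\zeta\in\mathcal{D}(\R^{d}\setminus\supp W)$ equal to 1 near the compact set. Then $W=(1-\zeta)W$, and $(1-\zeta)r^{d}K(r(x-\cdot))\to0$ in $\mathcal{S}(\R^{d})$ uniformly for $x$ in that set.
\end{proof}

Scales will be selected by a simple version of P\'{o}lya's peak lemma.

\begin{lemma}\label{lemscale}
Let $0\leq t<s$ and $0\leq H(N)\leq CN^{s}$ for real $N\geq1$. If $H(N)/N^{t}$ is unbounded, there are $N_{j}\to\infty$ such that
$$
H(N_{j})/N_{j}^{t}\to\infty\qquad\text{and}\qquad H(rN_{j})\leq2r^{s}H(N_{j})\quad\text{for all }r\geq1.
$$
\end{lemma}

\begin{proof}
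Take $M_{j}\to\infty$ with $H(M_{j})/M_{j}^{t}\to\infty$. Choose $N_{j}\geq M_{j}$ such that $2H(N_{j})N_{j}^{-s}\geq\sup_{N\geq M_{j}}H(N)N^{-s}$. This gives the second property, and also $2H(N_{j})N_{j}^{-t}\geq H(M_{j})M_{j}^{-t}$.
\end{proof}

For Theorem \ref{thB} we need a few standard facts about Gevrey classes \cite{Kom}. Let $1/2<\gamma<1$ and let $\mathcal{G}_{\gamma}$ be the Gevrey class of order $1/\gamma$. It contains nonnegative cut-off functions and partitions of unity. The Fourier transforms of its compactly supported members, and the Fourier coefficients of its periodic members, are $O(e^{-c|\xi|^{\gamma}})$. Hence a series with
\begin{equation}\label{subexp}
|c_{n}|\leq Ce^{C|n|^{1/2}}
\end{equation}
defines a periodic ultradistribution acting on $\mathcal{G}_{\gamma}$. It has a support, and it annihilates test functions that vanish near this support. Its product with a periodic $\chi\in\mathcal{G}_{\gamma}$ has coefficients $\widehat{\chi}\ast c$, which again satisfy (\ref{subexp}). For a distribution, the two notions of support agree.

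\section{Blow-ups of periodic distributions}\label{blowups}

A number $\nu>1$ is fixed throughout this section.

\begin{definition}
A \emph{profile} is a function $\psi\in\mathcal{D}((-\nu,\nu))$ that equals 1 on $[-1,1]$ and is monotone on each half-axis. For an integer $\kappa\geq0$, we denote by $\M_{\kappa}$ the set of products $\Psi(\xi)=\psi_{1}(\xi_{1})\cdots\psi_{d}(\xi_{d})$ of profiles, at most $\kappa$ of which fail to be even.
\end{definition}

Thus $\M_{\kappa}=\M_{d}$ for $\kappa\geq d$. We fix one element $\Phi\in\M_{0}$. By a \emph{box} we mean a set $R=\prod_{i}[-a_{i},b_{i}]$, and we call the numbers $a_{i},b_{i}$ its \emph{endpoints}. The box is symmetric in the $i$th direction if $a_{i}=b_{i}$.

We begin with two geometric lemmas. Submanifolds are embedded and may have any dimension from $0$ to $d$.

\begin{lemma}\label{lemmanifold}
Let $\emptyset\neq S\subset\R^{d}$. There are an open set $O$ and a connected real analytic submanifold $\Sigma$, with $\emptyset\neq S\cap O\subset\Sigma$, such that every real analytic function on $\R^{d}$ vanishing on $S$ also vanishes on $\Sigma$.
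\end{lemma}

\begin{proof}
Among the pairs $(O,\Sigma)$ with $\emptyset\neq S\cap O\subset\Sigma$, choose one with $\dim\Sigma$ minimal. Suppose that an analytic $F$, which we may take real-valued, vanishes on $S$ but not on $\Sigma$. Then $\dim\Sigma\geq1$ and $F|_{\Sigma}$ has finite order of vanishing at each point. Let $z\in S\cap O$ be a point where this order $m\geq1$ is least. In a chart around $z$, some derivative of $F|_{\Sigma}$ of order $m-1$ has nonzero differential at $z$. This derivative vanishes at all points of $S\cap O$ in the chart. Near $z$, the set $S$ thus lies in an analytic hypersurface of $\Sigma$, which contradicts minimality.
\end{proof}

\begin{lemma}\label{lemboxes}
Let $V\subset\R^{d}$ be a linear subspace of dimension $p\geq1$, and let $P$ be a complex polynomial on $V$. If $\int_{V}\Psi P=0$ for all $\Psi\in\M_{p}$, then $P=0$.
\end{lemma}

\begin{proof}
By dominated convergence, $\int_{V\cap R}P=0$ for every box $R$ with endpoints in $(1,\nu)$ that is symmetric in at least $d-p$ directions. Suppose that $P\neq0$.

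Consider the sets $I$ of $p$ indices for which $(\xi_{i})_{i\in I}$ are coordinates on $V$. For $\sigma\in\{-1,1\}^{I}$ and $a\in(1,\nu)^{d}$, let $v=v(I,\sigma,a)$ be the point of $V$ with $v_{i}=\sigma_{i}a_{i}$ for $i\in I$. It does not depend on the $a_{i}$ with $i\notin I$, and $P(v)$ is a nonzero polynomial in $a$. We can therefore fix $a$ so that, for all $I$ and $\sigma$,
$$
P(v)\neq0\qquad\text{and}\qquad|v_{i}|\neq a_{i}\quad(i\notin I).
$$
Take a vertex of the polytope $V\cap\prod_{i}[-a_{i},a_{i}]$. It is one of the points $v(I,\sigma,a)$, and it satisfies $|v_{i}|<a_{i}$ for $i\notin I$. For small $\tau>0$, put
$$
Q_{\tau}=\{\xi:\ a_{i}<\sigma_{i}\xi_{i}\leq a_{i}+\tau\ (i\in I),\ |\xi_{i}|\leq a_{i}\ (i\notin I)\}.
$$
The indicator function of $Q_{\tau}$ is an alternating sum of those of $2^{p}$ boxes of the above type, so $\int_{V\cap Q_{\tau}}P=0$. However, $V\cap Q_{\tau}$ is a nondegenerate parallelepiped shrinking to $v$, and the mean of $P$ over it tends to $P(v)\neq0$.
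\end{proof}

The following rigidity statement is the main step.

\begin{proposition}\label{propLiouville}
Let $W\in\mathcal{S}'(\R^{d})$ and let $\kappa\geq0$ be an integer. Assume that
\begin{itemize}
\item[$(i)$] $\|\Psi(D/r)W\|_{\infty}=O(r^{\kappa+1})$ as $r\to\infty$, for each $\Psi\in\M_{d}$;
\item[$(ii)$] $\Psi(D/r)W=0$ on $\supp W$, for each $\Psi\in\M_{\kappa}$ and $r\geq1$.
\end{itemize}
Then $W=0$.
\end{proposition}

\begin{proof}
Suppose that $W\neq0$ and apply Lemma \ref{lemmanifold} to $S=\supp W$. All the functions in $(ii)$ vanish on $\Sigma$. Let $p$ be the codimension of $\Sigma$. If $p=0$, they vanish identically, and $W=\lim_{r\to\infty}\Phi(D/r)W=0$. So $p\geq1$.

Fix $z_{0}\in S\cap O$. After permuting the coordinates, write $x=(u,v)\in\R^{d-p}\times\R^{p}$, so that $\Sigma$ agrees near $z_{0}=(u_{0},g(u_{0}))$ with the graph of a smooth compactly supported map $g$. (If $p=d$, the variable $u$ and the integrations over $\R^{d-p}$ below are absent.) A compactly supported distribution carried by a coordinate plane is a finite sum of transversal derivatives of distributions on that plane \cite[Thm. 2.3.5]{Hor}. We apply this after cutting off $W$ near $z_{0}$ and straightening the graph. It yields $W=W_{0}+W_{1}$, where $z_{0}\notin\supp W_{1}$ and
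$$
\langle W_{0},\varphi\rangle=\sum_{|\beta|\leq l}\langle w_{\beta}(u),(\partial_{v}^{\beta}\varphi)(u,g(u))\rangle,\qquad w_{\beta}\in\mathcal{E}'(\R^{d-p}).
$$
Terms that vanish near $z_{0}$ can be moved into $W_{1}$. We may thus assume that
\begin{equation}\label{top}
u_{0}\in\supp w_{\beta}\quad\text{for some }\beta\text{ with }|\beta|=l.
\end{equation}

Choose a neighborhood $O_{0}$ of $u_{0}$ over which the graph lies in $\Sigma\setminus\supp W_{1}$. For $\vartheta\in\mathcal{D}(O_{0})$ and $\Psi\in\M_{d}$, consider
$$
I_{r}=\int(\Psi(D/r)W)(u',g(u'))\,\vartheta(u')\,du'.
$$
By Lemma \ref{lemKV}(b), the contribution of $W_{1}$ tends to zero. For $W_{0}$ we use (\ref{kernel}) and substitute $u'=u+t/r$. This gives
$$
I_{r}=\sum_{|\beta|\leq l}(-1)^{|\beta|}r^{p+|\beta|}\langle w_{\beta},J_{\beta,r}\rangle+o(1),
$$
where
$$
J_{\beta,r}(u)=\int_{\R^{d-p}}(\partial_{v}^{\beta}K)\big(t,\,r(g(u+t/r)-g(u))\big)\,\vartheta(u+t/r)\,dt.
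$$
The function $r(g(u+t/r)-g(u))$ and each of its $u$-derivatives are $O(|t|)$, uniformly in $u$ and $r$. For fixed $t$ they converge uniformly in $u$ to $g'(u)t$ and its derivatives. As $K\in\mathcal{S}(\R^{d})$, it follows that $J_{\beta,r}\to\vartheta A_{\Psi,\beta}$ in $C^{\infty}(\R^{d-p})$, where, by Fourier inversion,
\begin{equation}\label{symbol}
A_{\Psi,\beta}(u)=\int(\partial_{v}^{\beta}K)(t,g'(u)t)\,dt=\frac{1}{(2\pi)^{p}}\int_{\R^{p}}(i\eta)^{\beta}\Psi(-g'(u)^{\top}\eta,\eta)\,d\eta .
\end{equation}
Hence $r^{-p-l}I_{r}\to(-1)^{l}\sum_{|\beta|=l}\langle A_{\Psi,\beta}w_{\beta},\vartheta\rangle$. We have $I_{r}=0$ if $\Psi\in\M_{\kappa}$, and $I_{r}=O(r^{\kappa+1})$ in any case. Therefore
\begin{equation}\label{system}
\sum_{|\beta|=l}A_{\Psi,\beta}\,w_{\beta}=0\quad\text{in }O_{0}
\end{equation}
holds for all $\Psi\in\M_{\kappa}$, and it holds for all $\Psi\in\M_{d}$ when $p+l\geq\kappa+2$.

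If $l=0$, take $\Psi=\Phi$. Since $A_{\Phi,0}>0$, we get $w_{0}=0$ in $O_{0}$, contrary to (\ref{top}).

If $l\geq1$, then either $p\leq\kappa$ or $p+l\geq\kappa+2$. In both cases (\ref{system}) holds for every $\Psi\in\M_{p}$. Apply Lemma \ref{lemboxes} to $V=\{(-g'(u_{0})^{\top}\eta,\eta):\eta\in\R^{p}\}$. In view of (\ref{symbol}), no nonzero linear form annihilates all the vectors $(A_{\Psi,\beta}(u_{0}))_{|\beta|=l}$ with $\Psi\in\M_{p}$. So finitely many of the equations (\ref{system}) form a square system whose smooth matrix is invertible near $u_{0}$. All $w_{\beta}$ with $|\beta|=l$ then vanish near $u_{0}$, again contrary to (\ref{top}).
\end{proof}

\begin{theorem}\label{thregular}
Let $U\in\mathcal{D}'(\T^{d})$. Suppose that, for every $\kappa\geq0$ and $\Psi\in\M_{\kappa}$,
\begin{equation}\label{onsupport}
\sup_{x\in\supp U}|\Psi(D/N)U(x)|=O(N^{\kappa})\qquad\text{as }N\to\infty.
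\end{equation}
Then $U\in L^{\infty}(\T^{d})$.
\end{theorem}

\begin{proof}
Put $H(N)=\|\Phi(D/N)U\|_{\infty}$. Since $\Phi(D/N)U\to U$, it suffices to show that $H$ is bounded. Assume that it is not. As $H$ grows at most polynomially, there is a largest integer $\kappa\geq0$ for which $H(N)/N^{\kappa}$ is unbounded. Let $N_{j}$ be given by Lemma \ref{lemscale} with $t=\kappa$ and $s=\kappa+1$. Let $x_{j}$ be a maximum point of $|\Phi(D/N_{j})U|$, and define the blow-ups
$$
W_{j}(x)=\frac{U(x_{j}+x/N_{j})}{H(N_{j})}.
$$
By (\ref{kernel}),
\begin{equation}\label{rescale}
\Psi(D/r)W_{j}(x)=\frac{(\Psi(D/(rN_{j}))U)(x_{j}+x/N_{j})}{H(N_{j})}.
\end{equation}
In particular,
\begin{equation}\label{normal}
|\Phi(D)W_{j}(0)|=1,\qquad\|\Phi(D/r)W_{j}\|_{\infty}\leq2r^{\kappa+1}\quad(r\geq1).
\end{equation}

A dyadic partition of unity in frequency writes any $\varphi\in\mathcal{S}(\R^{d})$ as $\sum_{m\geq0}\varphi_{m}$, where $\widehat{\varphi}_{m}$ is supported in $\{|\xi|\leq2^{m}\}$ and $\|\varphi_{m}\|_{1}$ decreases faster than every power of $2^{-m}$. Then
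$$
|\langle W_{j},\varphi\rangle|\leq\sum_{m}|\langle\Phi(D/2^{m})W_{j},\varphi_{m}\rangle|\leq2\sum_{m}2^{m(\kappa+1)}\|\varphi_{m}\|_{1}.
$$
So $\{W_{j}\}$ is bounded in $\mathcal{S}'(\R^{d})$, and along a subsequence $W_{j}\to W$. Lemma \ref{lemKV}(a) and (\ref{normal}) give $|\Phi(D)W(0)|=1$, whence $W\neq0$.

We now check the hypotheses of Proposition \ref{propLiouville}. For $\Psi\in\M_{d}$ we have $\Psi(\xi/r)=\Psi(\xi/r)\Phi(\xi/(\nu r))$. Thus $\|\Psi(D/r)W_{j}\|_{\infty}\leq2\|K\|_{1}(\nu r)^{\kappa+1}$, and $(i)$ follows in the limit. Next, let $z\in\supp W$. Each neighborhood of $z$ meets $\supp W_{j}$ for all large $j$, so there are $z_{j}\in\supp W_{j}$ tending to $z$. For $\Psi\in\M_{\kappa}$, Lemma \ref{lemKV}(a), (\ref{rescale}), and (\ref{onsupport}) yield
$$
|\Psi(D/r)W(z)|=\lim_{j\to\infty}|\Psi(D/r)W_{j}(z_{j})|\leq\lim_{j\to\infty}\frac{C(rN_{j})^{\kappa}}{H(N_{j})}=0.
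$$
This is $(ii)$. Hence $W=0$, a contradiction.
\end{proof}

\begin{example}\label{exdipole}
The non-even multipliers are needed. On $\T$, the distribution $\delta'$ satisfies (\ref{onsupport}) for $\kappa=0$. On $\T^{2}$, the distribution $\partial_{1}\partial_{2}\delta$ satisfies it for $\kappa=0$ and $\kappa=1$. Indeed, in both cases the means vanish at the origin as soon as one profile is even.
\end{example}

\section{Uniqueness for rectangular partial sums}\label{rect}

In this section we prove Theorems \ref{thA} and \ref{thB} together. We assume the hypotheses of the first (resp. the second) of them, so that $\omega(t)=\lambda t$ (resp. $\omega(t)=t^{2}$), and we denote the series (\ref{series}) by $T$. The asymmetry of a box $R=\prod_{i}[-a_{i},b_{i}]$ is measured by
$$
w(R)=\prod_{i=1}^{d}(1+|b_{i}-a_{i}|).
$$
For $N\in\N$, let $\mathcal{R}_{N}$ be the finite family of boxes whose endpoints are integers in $(N,\omega(N)]$. We start with a lemma of Cantor--Lebesgue type. The argument for its second part goes back to Cohen \cite{Cohen}.

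\begin{lemma}\label{lemCL}
For every $x\in\T^{d}$,
\begin{equation}\label{asym}
\lim_{N\to\infty}\ \max_{R\in\mathcal{R}_{N}}\frac{|S_{R}T(x)-f(x)|}{w(R)}=0.
\end{equation}
Moreover, if $\omega(t)=t^{2}$, the coefficients satisfy (\ref{subexp}).
\end{lemma}

\begin{proof}
Let $m_{1},\dots,m_{d}$ be integers in $(N,\omega(N)]$, let $I$ be a nonempty set of indices, and let $\sigma\in\{-1,1\}^{I}$. The associated \emph{face sum} of level $N$ is the sum $F_{\sigma}(x)$ of the terms of (\ref{series}) with $n_{i}=\sigma_{i}m_{i}$ for $i\in I$ and $|n_{i}|\leq m_{i}$ for $i\notin I$. We claim that face sums tend to zero at each point as their level tends to infinity.

Fix $I$ and the variables $x_{i}$, $i\notin I$. The function $F=\sum_{\sigma}F_{\sigma}$ is an iterated difference of admissible rectangular sums, so it tends to zero for each $(x_{i})_{i\in I}$. Let $\varepsilon>0$. By Baire's theorem, there is a cube in these variables on which $|F|\leq\varepsilon$ for all sufficiently high levels. As $F$ has period $2\pi/m_{i}$ in $x_{i}$ for $i\in I$, the bound holds for all $(x_{i})_{i\in I}$ once $N$ is large. Each $|F_{\sigma}|$ is the modulus of a Fourier coefficient of $F$ in these variables, so $|F_{\sigma}|\leq\varepsilon$. This proves the claim.

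On the integers, the indicator function of $[-a,b]$ is obtained from that of $[-a,a]$ by adding or subtracting those of $|b-a|$ points. Hence, for $R\in\mathcal{R}_{N}$, the difference $S_{R}T-S_{(a_{1},\dots,a_{d})}$ is a signed sum of fewer than $w(R)$ face sums of level $N$. This gives (\ref{asym}).

Now let $\omega(t)=t^{2}$. The face sums are bounded at each point, so by Baire's theorem they are uniformly bounded on some cube. Given $n$ with $|n|$ large, let $N=\lceil|n|^{1/2}\rceil$, $I=\{i:|n_{i}|>N\}$, and $m_{i}=\max(|n_{i}|,N+1)$. Then $c_{n}$ is a coefficient of a face sum of level $N$. This face sum is a character times a trigonometric polynomial of degree at most $N+1$ in the variables $x_{i}$, $i\notin I$. For a fixed interval $J$, a trigonometric polynomial $P$ of degree at most $M\geq1$ satisfies the classical inequality $\|P\|_{\infty}\leq e^{C_{J}M}\max_{J}|P|$. Using it in each of these variables, we obtain (\ref{subexp}).
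\end{proof}

We now fix some parameters. In the case of Theorem \ref{thA}, choose $\nu>1$ and $\tau\in(0,1)$ with $\nu+\tau<\lambda(1-\tau)$. In the case of Theorem \ref{thB}, put $\nu=2$. Choose $\theta_{0}>1/2$ and $q>2$ so close to $1/2$ and $2$ that the increasing sequence defined by
$$
\theta_{j+1}=q\theta_{j}^{2}
$$
satisfies $\theta_{d}<1$. Then choose $\gamma<1$ such that
\begin{equation}\label{gamma}
\gamma>\frac{1}{2\theta_{0}}\qquad\text{and}\qquad\gamma\Big(1-\frac{1}{q}\Big)>\frac{1}{2}.
\end{equation}
We regard $T$ as a distribution (resp. as an ultradistribution on $\mathcal{G}_{\gamma}$). The next proposition adapts Rajchman's formal multiplication \cite[Chap. IX]{Zyg} to our setting.

\begin{proposition}\label{proplocal}
Suppose that $T\neq f$. Then there is a periodic function $\chi\in C^{\infty}$ (resp. $\chi\in\mathcal{G}_{\gamma}$) such that $U=\chi(T-f)\neq0$ and the following hold.
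\begin{itemize}
\item[(a)] $|S_{R}(\chi T)|\leq Cw(R)$ on $\supp U$, for all large $N$ and all boxes $R$ with endpoints in $[N,\nu N]$ (resp. in $[N^{\theta_{0}},N]$).
\item[(b)] $S_{[-N,N]^{d}}(\chi T)(x)\to\chi(x)f(x)$ for every $x$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lemCL}, the lower semicontinuous function
$$
A(x)=\sup_{N}\max_{R\in\mathcal{R}_{N}}|S_{R}T(x)|/w(R)
$$
is finite everywhere. Baire's theorem on the compact set $E=\supp(T-f)$ gives an open cube $B$, centered at a point of $E$, such that $A$ is bounded on $E\cap B$. Take $\chi$ supported in $B$ and equal to 1 near its center. Then $\emptyset\neq\supp U\subset E\cap B$, and
\begin{equation}\label{formal}
S_{R}(\chi T)(x)=\sum_{k\in\Z^{d}}\widehat{\chi}(k)e^{ik\cdot x}S_{R-k}T(x).
\end{equation}

Let $R$ be as in (a), and put $L_{N}=\tau N$ (resp. $L_{N}=N^{\theta_{0}}/2$). If $|k|>L_{N}$, then $|n|\leq C|k|$ (resp. $|n|\leq C|k|^{1/\theta_{0}}$) on $R-k$. Thus
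$$
\|S_{R-k}T\|_{\infty}\leq C|k|^{C}\qquad\big(\text{resp. }\leq Ce^{C|k|^{1/(2\theta_{0})}}\big).
$$
By the decay of $\widehat{\chi}$ and (\ref{gamma}), the sum of these terms of (\ref{formal}) tends to zero uniformly as $N\to\infty$.

If $|k|\leq L_{N}$ and $N$ is large, rounding down the endpoints of $R-k$ produces a box in some $\mathcal{R}_{N'}$ with the same lattice points. This follows from the choice of $\tau$ (resp. from $2\theta_{0}>1$). Therefore
$$
|S_{R-k}T(x)|\leq CA(x)w(R)(1+|k|)^{d}.
$$
Summation over $k$ gives (a). For $R=[-N,N]^{d}$ and fixed $k$, relation (\ref{asym}) shows that $S_{R-k}T(x)\to f(x)$. So (b) follows by dominated convergence.
\end{proof}

In the case of Theorem \ref{thB}, we still have to show that $U$ has finite order.

\begin{proposition}\label{proptempered}
If $\omega(t)=t^{2}$, the ultradistribution $U$ of Proposition \ref{proplocal} is a distribution.
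\end{proposition}

\begin{proof}
Write $u_{n}=\widehat{U}(n)$. For $0\leq j\leq d$, let $\Lambda_{j}$ be the set of $n\neq0$ that have at least $d-j+1$ coordinates with $|n_{i}|\geq|n|^{\theta_{j}}$. Then $\Lambda_{0}=\emptyset$ and $\Lambda_{d}=\Z^{d}\setminus\{0\}$. We show by induction that $u_{n}$ has polynomial growth on $\Lambda_{j}$.

Assume this for some $j<d$, and let $n\in\Lambda_{j+1}$ with $N=|n|$ large. After a permutation, $n=(m,n')\in\Z^{d-j}\times\Z^{j}$, where $|m|=N$ and $|m_{i}|\geq N^{\theta_{j+1}}$ for all $i$. Put $M=\lceil N^{\theta_{j}}\rceil$ and
$$
P(y)=\sum_{k\in\Z^{j},\ |k|\leq M}u_{(m,k)}e^{ik\cdot y},\qquad y\in\T^{j}.
$$
Let $Y$ be the projection of $\supp U$ onto the last $j$ variables. The function $e^{im\cdot x}P(y)$ of $(x,y)\in\T^{d-j}\times\T^{j}$ is an alternating sum of $2^{d-j}$ sums $S_{R}U$ over boxes with endpoints in $[N^{\theta_{0}},N]$. Proposition \ref{proplocal}(a) and the trivial bound for $S_{R}(\chi f)$ give
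\begin{equation}\label{onY}
|P|\leq CN^{d}\quad\text{on }Y.
\end{equation}
If $j=0$, this reads $|u_{n}|\leq CN^{d}$, and we are done. Let $j\geq1$.

Observe that
\begin{equation}\label{gap}
(m,k)\in\Lambda_{j}\qquad\text{whenever}\quad M<|k|\leq N^{q\theta_{j}}.
\end{equation}
Indeed, $N'=\max(N,|k|)$ is at most $N^{q\theta_{j}}$, because $q\theta_{j}>1$. So $(N')^{\theta_{j}}\leq N^{\theta_{j+1}}\leq|m_{i}|$ for all $i$, and also $(N')^{\theta_{j}}\leq|k|$.

Let $\rho\in\mathcal{G}_{\gamma}$ be a probability density supported in $[-1,1]^{j}$. Put $\delta=1/(4dM)$, $\rho_{\delta}=\delta^{-j}\rho(\cdot/\delta)$, and
$$
G(y)=\sum_{k\in\Z^{j}}\widehat{\rho}(\delta k)u_{(m,k)}e^{ik\cdot y}.
$$
Up to a constant factor, $G(y)$ is the value of $U$ at the periodization in $y'$ of the test function $(x,y')\mapsto e^{-im\cdot x}\rho_{\delta}(y-y')$. Hence $G(y)=0$ when $\dist(y,Y)>\delta$.

For $|k|>N^{q\theta_{j}}$ we have $\delta|k|\geq c|k|^{1-1/q}$ and $|u_{(m,k)}|\leq Ce^{C|k|^{1/2}}$. By (\ref{gamma}), these terms contribute $O(1)$ to $G$. The terms in (\ref{gap}) are covered by the induction hypothesis. Consequently,
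\begin{equation}\label{offY}
\|G-\rho_{\delta}\ast P\|_{\infty}\leq CN^{C}.
\end{equation}
Let $y$ be a maximum point of $|P|$. Bernstein's inequality gives $|P(y')-P(y)|\leq\|P\|_{\infty}/4$ for $|y'-y|\leq\delta$. If $\dist(y,Y)\leq\delta$, then (\ref{onY}) bounds $\frac{3}{4}\|P\|_{\infty}$. Otherwise $G(y)=0$, and (\ref{offY}) bounds $|\rho_{\delta}\ast P(y)|\geq\frac{3}{4}\|P\|_{\infty}$. In both cases $\|P\|_{\infty}\leq CN^{C}$.

Finally, $u_{n}$ is a coefficient of $P$ if $|n'|\leq M$, while $n\in\Lambda_{j}$ by (\ref{gap}) if $M<|n'|\leq N$. The induction is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Suppose that $T\neq f$, and let $\chi$ and $U\neq0$ be as in Proposition \ref{proplocal}. Then $U\in\mathcal{D}'(\T^{d})$ by hypothesis (resp. by Proposition \ref{proptempered}).

A profile $\psi$ is the average over $t\in(0,1)$ of the indicator functions of the intervals $\{\psi\geq t\}$, and these intervals are symmetric if $\psi$ is even. So, for $\Psi\in\M_{\kappa}$, the operator $\Psi(D/N)$ is an average of operators $S_{R}$ with endpoints in $[N,\nu N]$ and $w(R)=O(N^{\kappa})$. Proposition \ref{proplocal}(a) applies to these boxes for large $N$; in the second case we use $[N,2N]\subset[(2N)^{\theta_{0}},2N]$. Also, $\Psi(D/N)(\chi f)$ is uniformly bounded by (\ref{kernel}). Thus $U$ satisfies (\ref{onsupport}).

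By Theorem \ref{thregular}, $\chi T=U+\chi f$ is a bounded function. Its cubic partial sums converge to it in $L^{2}$, and they converge pointwise to $\chi f$ by Proposition \ref{proplocal}(b). Hence $U=0$, a contradiction.
\end{proof}

\section{Uniqueness for square and polygonal partial sums}\label{poly}

Square sums give no direct access to the multipliers of Section \ref{blowups}. We therefore replace Proposition \ref{propLiouville} by a quantitative $L^{2}$ estimate, used at the scales supplied by Lemma \ref{lemscale}.

Let $\Omega$ be as in Theorem \ref{thC}, and let $\|\cdot\|_{\Omega}$ be its Minkowski functional. After a dilation, we may assume that $[-1,1]^{d}\subset\Omega$. Fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. Put
$$
m_{N}(\xi)=\phi(\|\xi\|_{\Omega}/N),\qquad h_{U}(N)=\Big(\sum_{|n|\leq N}|\widehat{U}(n)|^{2}\Big)^{1/2}.
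$$
Then $0\leq m_{N}\leq1$, $m_{N}=1$ for $|\xi|\leq N$, and $m_{N}=0$ for $|\xi|\geq CN$. The Lipschitz constant of $m_{N}$ is $O(1/N)$. We write $E_{\delta}$ for the closed $\delta$-neighborhood of a set $E$.

\begin{lemma}\label{lemsublevel}
Let $G$ be a trigonometric polynomial of degree at most $N\geq1$ in each variable, with $|G|\leq A$ on a compact set $E\subset\T^{d}$. Then, for $0<\delta\leq1/N$,
$$
\|G\|_{L^{2}(E_{\delta})}\leq C\big(A+(N\delta)^{3/2}\|G\|_{2}\big),
$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We first consider a real function $g$ on $[0,2\pi]$ with $|g'|,|g''|\leq M$, and show that
\begin{equation}\label{oned}
\int_{\{|g|\leq\varepsilon|g'|\}}g^{2}\leq C\varepsilon^{3}M^{2},\qquad\varepsilon>0.
\end{equation}
For $\mu=2^{-j}M$, $j\geq1$, divide the interval into $O(M/\mu)$ pieces of length at most $\mu/(2M)$. If a piece meets $\{\mu<|g'|\leq2\mu\}$, then $|g'|\geq\mu/2$ on it, so its intersection with $\{|g|\leq2\varepsilon\mu\}$ has length at most $8\varepsilon$. The points with $\mu<|g'|\leq2\mu$ thus contribute $O(\varepsilon^{3}\mu M)$. Summing over $j$ gives (\ref{oned}).

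We may assume that $G$ is real and $N$ is an integer. Divide $\T^{d}$ into cubes $Q$ of side $2\pi/N$, and put $M_{Q}=\max_{|\alpha|\leq2}N^{-|\alpha|}\sup_{3Q}|\partial^{\alpha}G|$. Sobolev's inequality on $3Q$ and Parseval's identity give
$$
\sum_{Q}|Q|M_{Q}^{2}\leq C\sum_{|\alpha|\leq d+2}N^{-2|\alpha|}\|\partial^{\alpha}G\|_{2}^{2}\leq C\|G\|_{2}^{2}.
$$
For $x\in Q\cap E_{\delta}$, Taylor's formula shows that
$$
|G(x)|\leq A+C(N\delta)^{2}M_{Q}+\delta\sum_{i}|\partial_{i}G(x)|.
$$
So either $|G(x)|\leq2A+2C(N\delta)^{2}M_{Q}$, or $|G(x)|\leq2d\delta|\partial_{i}G(x)|$ for some $i$. In the second case we apply (\ref{oned}), rescaled and with $\varepsilon=2dN\delta$, on the segments of $Q$ parallel to the $i$th axis. Altogether, $\int_{Q\cap E_{\delta}}G^{2}\leq C|Q|(A^{2}+(N\delta)^{3}M_{Q}^{2})$. It remains to sum over $Q$.
\end{proof}

\begin{proposition}\label{propL2}
Let $0\leq t<s<3/2$, and let $U\in\mathcal{D}'(\T^{d})$ satisfy $h_{U}(N)=O(N^{s})$. Suppose that there are trigonometric polynomials $G_{N}$ of degree $O(N)$, uniformly bounded on $\supp U$, such that $\|G_{N}-m_{N}(D)U\|_{2}=O(N^{t})$. Then $h_{U}(N)=O(N^{t})$.
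\end{proposition}

\begin{proof}
Suppose not. Let $N$ run through the sequence given by Lemma \ref{lemscale} for $H=h_{U}$, and write $h=h_{U}(N)$. Then $h/N^{t}\to\infty$ and $\|G_{N}\|_{2}\leq Ch$.

Take $\rho\in\mathcal{D}((-1,1)^{d})$ with $\widehat{\rho}\geq0$ and $\widehat{\rho}(0)=1$. For a large fixed $L$, put $\delta=1/(LN)$ and $V=\delta^{-d}\rho(\cdot/\delta)\ast U$. This function is supported in $(\supp U)_{\delta}$. By the rapid decay of $\widehat{\rho}$,
$$
\|V\|_{2}\leq C\sum_{j\geq0}2^{-2j}h_{U}(2^{j}LN)\leq CL^{s}h.
$$
Since $\widehat{\rho}(\delta n)\geq1/2$ for $|n|\leq N$, Parseval's identity and Lemma \ref{lemsublevel} yield
\begin{align*}
\frac{h^{2}}{2}&\leq\int_{\T^{d}}V\,\overline{m_{N}(D)U}\leq\|V\|_{2}\big(\|G_{N}\|_{L^{2}((\supp U)_{\delta})}+CN^{t}\big)\\
&\leq CL^{s}h\,\big(N^{t}+L^{-3/2}h\big),
\end{align*}
where $C$ does not depend on $L$ or $N$. Dividing by $h^{2}$ and letting $N\to\infty$, we get $1\leq CL^{s-3/2}$. This is false for large $L$.
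\end{proof}

In the plane, $m_{N}$ is smooth away from the union $\Gamma$ of the rays from the origin through the vertices of $\Omega$. The next lemma shows that convergence of the series makes its coefficients almost bounded near $\Gamma$.

\begin{lemma}\label{lemcorner}
Let $T\in\mathcal{D}'(\T^{2})$ have coefficients $c_{n}$, and suppose that $\sup_{r}|S_{r\Omega}T(x)|$ is finite almost everywhere. Then, for every $\varepsilon>0$,
$$
|c_{n}|\leq C_{\varepsilon}(1+|n|)^{\varepsilon}e^{\varepsilon\dist(n,\Gamma)}.
$$
\end{lemma}

\begin{proof}
The functions $\log^{+}|S_{r\Omega}T|/\log r$, $r\geq2$, are uniformly bounded and tend to zero almost everywhere. Hence
\begin{equation}\label{mahler}
\int_{\T^{2}}\log^{+}|S_{r\Omega}T|=o(\log r).
\end{equation}
Let $v$ be a vertex of $\Omega$. The normal cone at $v$ has interior points, so there are independent $e_{1},e_{2}\in\Z^{2}$ with $\xi\cdot e_{i}\leq v\cdot e_{i}$ for $\xi\in\Omega$. The numbers $j_{i}(n)=\lfloor rv\cdot e_{i}\rfloor-n\cdot e_{i}$ are nonnegative integers for $n\in r\Omega$, and they determine $n$. The polynomial
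$$
F(z_{1},z_{2})=\sum_{n\in r\Omega}c_{n}z_{1}^{j_{1}(n)}z_{2}^{j_{2}(n)}
$$
satisfies $|F(e^{-it_{1}},e^{-it_{2}})|=|S_{r\Omega}T(t_{1}e_{1}+t_{2}e_{2})|$, and the map $t\mapsto t_{1}e_{1}+t_{2}e_{2}$ preserves Haar measure on $\T^{2}$.

In the bidisc, $\log|F|$ is majorized by the Poisson integral of $\log^{+}|F|$. By (\ref{mahler}), we thus have $|F|\leq r^{\varepsilon}$ on $|z_{1}|=|z_{2}|=e^{-\varepsilon}$ for all large $r$. Cauchy's estimate gives $|c_{n}|\leq r^{\varepsilon}e^{\varepsilon(j_{1}(n)+j_{2}(n))}$ for $n\in r\Omega$.

Now take $r=\|n\|_{\Omega}$, and choose $v$ and $t\geq0$ with $|n-tv|=\dist(n,\Gamma)$. Then $|r-t|\leq C\dist(n,\Gamma)$, and so $j_{i}(n)\leq C\dist(n,\Gamma)$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $T$ be the distribution defined by (\ref{series}). We have $h_{T}(N)=O(N^{s})$, where either $s=1$, or $d=2$ and $1<s<3/2$. Suppose that $E=\supp(T-f)$ is not empty. By Baire's theorem, there is an open cube $B$ meeting $E$ such that the sums $S_{r\Omega}T$ are uniformly bounded on $E\cap B$. The means
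$$
m_{N}(D)T=-\int_{1}^{2}\phi'(r)S_{rN\Omega}T\,dr
$$
are then uniformly bounded on $E\cap B$ as well, and they converge to $f$ everywhere.

For $\chi\in\mathcal{D}(B)$ and $V\in\mathcal{D}'(\T^{d})$, put
$$
e_{N}(\chi,V)=\|\chi\,m_{N}(D)V-m_{N}(D)(\chi V)\|_{2}.
$$
Expanding $\chi$ in its Fourier series and using the Lipschitz bound for $m_{N}$, we find
\begin{equation}\label{commutator}
e_{N}(\chi,V)\leq\frac{C}{N}\sum_{k}|k|\,|\widehat{\chi}(k)|\,h_{V}(CN+|k|).
\end{equation}
We claim that, for $0\leq t<s$,
\begin{equation}\label{implication}
e_{N}(\chi,T)=O(N^{t})\qquad\text{implies}\qquad h_{\chi T}(N)=O(N^{t}).
\end{equation}
Indeed, let $U=\chi(T-f)$ and $G_{N}=(S_{[-N,N]^{d}}\chi)\,m_{N}(D)T$. Then $h_{U}(N)=O(N^{s})$ and $G_{N}-\chi\,m_{N}(D)T\to0$ uniformly. So the $G_{N}$ are uniformly bounded on $\supp U$, and
$$
\|G_{N}-m_{N}(D)U\|_{2}\leq e_{N}(\chi,T)+\|\chi f\|_{2}+o(1).
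$$
Proposition \ref{propL2} now gives (\ref{implication}).

It suffices to prove that
\begin{equation}\label{goal}
e_{N}(\chi,T)=O(1)\qquad\text{for every }\chi\in\mathcal{D}(B).
\end{equation}
For then $\chi T\in L^{2}$ by (\ref{implication}), and the functions $\chi\,m_{N}(D)T$ are bounded in $L^{2}$. They converge pointwise, hence weakly, to $\chi f$, and they converge to $\chi T$ as distributions. So $T=f$ on $B$, which contradicts $E\cap B\neq\emptyset$.

If $s=1$, then (\ref{goal}) follows at once from (\ref{commutator}). Let $d=2$ and $1<s<3/2$. Fix $\chi$, and take $\varrho\in(0,1)$ and $\chi_{1}\in\mathcal{D}(B)$ with $\chi_{1}=1$ on $(\supp\chi)_{2\varrho}$. Put $T_{1}=\chi_{1}T$. Applying (\ref{commutator}) and (\ref{implication}) to $\chi_{1}$, we get
\begin{equation}\label{firstround}
h_{T_{1}}(N)=O(N^{s-1})=O(N^{1/2}).
\end{equation}
Thus $e_{N}(\chi,T_{1})\to0$ by (\ref{commutator}). As $\chi T_{1}=\chi T$, it remains to bound $\chi\,m_{N}(D)(T-T_{1})$ in $L^{2}$.

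To this end we truncate the kernel of $m_{N}(D)$ with cut-off functions of Ehrenpreis type (cf. \cite[Sect. 1.4]{Hor}). Let $\eta\in C^{\infty}(\T^{2})$ be even, equal to 1 for $|x|\leq\varrho/2$, and supported in $\{|x|\leq3\varrho/4\}$. Put $p=\lceil2\log N\rceil$. Let $\eta_{N}$ be the convolution of $\eta$ with $p$ copies of the uniform probability measure on $\{|x|\leq\varrho/(4p)\}$. Then $\eta_{N}$ is even, it is supported in $\{|x|\leq\varrho\}$, $\eta_{N}(0)=1$, and
$$
|\widehat{\eta}_{N}(k)|\leq|\widehat{\eta}(k)|\min\big\{1,(4p/(\varrho|k|))^{p}\big\}.
$$
In particular, there is a constant $A$ such that $|\widehat{\eta}_{N}(k)|\leq N^{-2}|\widehat{\eta}(k)|$ for $|k|>A\log N$.

Let $\mathcal{K}_{N}$ be the operator with multiplier $\widehat{\eta}_{N}\ast m_{N}$ on $\Z^{2}$. Its kernel is supported in $\{|x|\leq\varrho\}$, so $\chi\,\mathcal{K}_{N}(T-T_{1})=0$. Write $\Delta_{k}(n)=m_{N}(n+k)+m_{N}(n-k)-2m_{N}(n)$. Since $\widehat{\eta}_{N}$ is even and has sum 1,
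\begin{equation}\label{truncation}
\|(\mathcal{K}_{N}-m_{N}(D))V\|_{2}\leq\frac{1}{2}\sum_{k\neq0}|\widehat{\eta}_{N}(k)|\,\|\Delta_{k}\widehat{V}\|_{\ell^{2}}.
\end{equation}
We show that the right side tends to zero for $V=T_{1}$ and for $V=T$.

We have $|\Delta_{k}|\leq C|k|/N$, and $\Delta_{k}(n)=0$ for $|n|>CN+|k|$. Together with (\ref{firstround}), this settles the case $V=T_{1}$.

For $V=T$, the terms with $|k|>A\log N$ contribute $O(N^{s-2})$. Let $0<|k|\leq A\log N$. If $\dist(n,\Gamma)>|k|$, then $\|\cdot\|_{\Omega}$ is linear on the segment $[n-k,n+k]$, so $|\Delta_{k}(n)|\leq C|k|^{2}/N^{2}$. There are $O(N|k|)$ other points with $\Delta_{k}(n)\neq0$. At these points $|c_{n}|\leq CN^{1/4}$, by Lemma \ref{lemcorner} with $\varepsilon(1+A)=1/4$. Hence
$$
\|\Delta_{k}\widehat{T}\|_{\ell^{2}}\leq C|k|^{2}N^{s-2}+C|k|^{3/2}N^{-1/4},
$$
and (\ref{truncation}) tends to zero in this case too. This proves (\ref{goal}) and the theorem.
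\end{proof}

Corollary \ref{corC} is the case $\Omega=[-1,1]^{2}$ and $f=0$, since (\ref{l2growth}) then holds with $b=2\max(a,0)+2<3$.

\begin{remark}
The exponent $3$ is the limit of the argument just given. Let $\Omega$ be the square, and let $T=\delta'(x_{1})$ on $\T^{2}$. Then (\ref{l2growth}) holds with $b=3$, the conclusion of Lemma \ref{lemcorner} holds, and $m_{N}(D)T\to0$ everywhere. The square partial sums of this distribution diverge almost everywhere, however, so it does not show that Theorem \ref{thC} itself is optimal.
\end{remark}

\end{document}
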